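\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oD}{\overline{D}}

\title{Linear independence of squared Laplace eigenfunctions\\ on an arbitrary planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squares of the Dirichlet eigenfunctions of the Laplacian are known to be linearly independent on a generic domain. We show that in the plane there are no exceptional domains: squares of real eigenfunctions with distinct eigenvalues are linearly independent on every subset of positive measure, whatever the shape, topology or regularity of the domain. The result is local. It holds for real solutions of Helmholtz equations with no boundary condition, and the independence is modulo polynomials. The proof shows that a linear relation would force the solutions to continue analytically into an unbounded complex region, while the same relation bounds the size of every bidisc on which they can exist. We give applications to the assignment of eigenvalues by localized potentials and to optimal observation sets.
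\end{abstract}

\section{Introduction and main results}

Consider the vibrations of a membrane occupying a bounded domain $\Omega\subset\R^2$. Throughout, a domain is a non-empty connected open set. The modes of the membrane are the real solutions of
\begin{equation}\label{eq:dir}
\Delta\varphi+\lambda\varphi=0\quad\text{in }\Omega,\qquad \varphi\in H^1_0(\Omega)\setminus\{0\}.
\end{equation}
If $\lambda$ is simple and $\varphi$ is normalized, a small potential $q$ shifts $\lambda$ by $\int q\varphi^2$ to first order. The same integral governs the decay of the mode under a weak damping $q$. Finitely many modes can therefore be influenced independently, to first order, exactly when their squares are linearly independent.

This property arises in the work of H\'ebrard and Henrot \cite{HH} on the optimal location of actuators, in optimal observation problems \cite{PTZ}, and in the control of the bilinear Schr\"odinger equation \cite{MS}. It does not follow from self-adjointness or ellipticity. Mahar and Willner \cite{MW} found Sturm--Liouville problems whose squared eigenfunctions are linearly dependent. For the Laplacian, Privat and Sigalotti \cite{PS} proved that the squares of the Dirichlet eigenfunctions are linearly independent on a \emph{generic} domain of $\R^d$. For generic Riemannian metrics, the independence of products of eigenfunctions was recently obtained in \cite{FHL}. These results come from perturbing the domain or the metric, and they do not decide the question for any given domain. To our knowledge it has remained open, already in the plane and for simple spectrum, whether exceptional domains exist.

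We settle this question in the plane. The result goes beyond the planar case of \cite{PS} in three respects. First, it holds on every domain. Second, no boundary condition is used, so Neumann eigenfunctions are covered as well. Third, the squares are independent modulo polynomials, and in particular modulo constants.

\begin{thm}[Local independence]\label{thm:local}
Let $\Omega\subset\R^2$ be a domain and let $\lambda_1,\dots,\lambda_M$ be distinct non-zero real numbers. Suppose that the functions $u_j\not\equiv0$ are real-valued and satisfy
\[
\Delta u_j+\lambda_ju_j=0\quad\text{in }\Omega,\qquad j=1,\dots,M.
\]
If $\alpha_1u_1^2+\dots+\alpha_Mu_M^2$, with $\alpha_j\in\C$, coincides with a polynomial on a subset of $\Omega$ of positive measure, then $\alpha_1=\dots=\alpha_M=0$.
\end{thm}

\begin{thm}[Independence of squared eigenfunctions]\label{thm:eig}
Let $\Omega\subset\R^2$ be any bounded domain. Let $\varphi_1,\dots,\varphi_M$ be real Dirichlet eigenfunctions, or real Neumann eigenfunctions, of the Laplacian on $\Omega$ with distinct eigenvalues. Then $\varphi_1^2,\dots,\varphi_M^2$ are linearly independent on every subset of $\Omega$ of positive measure.
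\end{thm}

In particular, if the Dirichlet spectrum of a planar domain is simple, then the whole sequence of squared eigenfunctions is linearly independent. This extends to product domains, which include all right cylinders in $\R^3$.

\begin{cor}[Product domains]\label{cor:prod}
Let $\Omega\subset\R^d$ be a Cartesian product of bounded planar domains and bounded intervals, and suppose that its Dirichlet spectrum is simple. Then the squares of its normalized real Dirichlet eigenfunctions are linearly independent.
\end{cor}

The next two consequences also require no genericity.

\begin{cor}[Assignment of eigenvalues]\label{cor:assign}
Let $\Omega\subset\R^2$ be a bounded domain, let $\omega\subset\Omega$ have positive measure, and let $\lambda_{k_1}<\dots<\lambda_{k_M}$ be simple eigenvalues of \eqref{eq:dir}. There are $\epsilon,C>0$ with the following property. For each $\delta\in\R^M$ with $|\delta|<\epsilon$ there is a real potential $q$, vanishing outside $\omega$, with $\int q=0$ and $\|q\|_{L^\infty}\le C|\delta|$, such that the $k_j$-th Dirichlet eigenvalue of $-\Delta+q$ equals $\lambda_{k_j}+\delta_j$ for all $j$.
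\end{cor}

\begin{cor}[Optimal observation sets]\label{cor:obs}
Let $\varphi_1,\dots,\varphi_M$ be as in Theorem \ref{thm:eig}, with non-zero eigenvalues, and let $0<V<|\Omega|$. The functional
\[
a\mapsto\min_{1\le j\le M}\int_\Omega a\,\varphi_j^2\,dx,\qquad 0\le a\le1,\quad \int_\Omega a\,dx=V,
\]
has a unique maximizer, and it is the characteristic function of an open set.
\end{cor}

For Dirichlet eigenfunctions a conclusion of this kind is already available, see \cite{PTZ}. The interest of Corollary \ref{cor:obs} lies in the Neumann case, where the boundary condition does not prevent a sum of squares from being constant.

\begin{rem}
(i) The $\lambda_j$ in Theorem \ref{thm:local} must be distinct, since $\cos^2x_1+\sin^2x_1=1$.

(ii) Theorem \ref{thm:local} fails if an analytic potential is added, however small. The Jacobi functions $\operatorname{sn}x_1$ and $\operatorname{cn}x_1$ of modulus $k\in(0,1)$ solve $-\Delta u+2k^2\operatorname{sn}^2(x_1)\,u=\lambda u$ with $\lambda=1+k^2$ and $\lambda=1$, respectively, and their squares add up to $1$.

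(iii) Our method is two-dimensional. Apart from Corollary \ref{cor:prod}, we do not settle the question for $d\ge3$. Nor do we treat several eigenfunctions taken from one eigenspace.
\end{rem}

The proof takes place in the complex characteristic variables $z=x_1+ix_2$ and $w=x_1-ix_2$. A relation between the squares gives a scale-invariant system of ordinary differential equations on each line $w=\mathrm{const}$, and we prove that its solutions satisfy a uniform doubling inequality. Hence the $u_j$ grow at most like a power near a singular line $z=z_0$, and they cannot all be holomorphic on a large bidisc. We then analyze the expansion at a singular line. For each $j$, either the trace of $u_j$ on this line solves a linear differential equation with polynomial coefficients, which confines the singularities of $u_j$ to finitely many rays, or the relation can be solved for $u_j$. Away from those rays this makes every singularity removable, and we reach a large bidisc after all.

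The complex representation of solutions is due to Vekua \cite{V}. Passing from a differential equation to subharmonic limits of normalized logarithms is a known device, used for example in \cite{BR}.

Section \ref{sec:pre} contains the complex representation and an algebraic lemma. The doubling inequality is proved in Section \ref{sec:doubling}, and the singularity analysis is carried out in Section \ref{sec:remov}. Theorems \ref{thm:local} and \ref{thm:eig} are proved in Section \ref{sec:main}, and the corollaries in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:pre}

We write $\N_0=\{0,1,2,\dots\}$, denote by $\oD(a,r)$ the closed disc in $\C$ with centre $a$ and radius $r$, and denote by $[w^b]h$ the coefficient of $w^b$ in a power series $h$.

In Sections \ref{sec:pre}--\ref{sec:remov} we suppose that Theorem \ref{thm:local} is false. After discarding some indices we have $M\ge1$ and $\alpha_j\ne0$ for all $j$. The $u_j$ are real analytic, so $\sum\alpha_ju_j^2$ equals a polynomial in all of $\Omega$. Fix an integer $b_0\ge1$ larger than its degree. We may assume $0\in\Omega$. Near the origin $u_j(x)=U_j(x_1+ix_2,x_1-ix_2)$, where $U_j(z,w)\not\equiv0$ is holomorphic near $(0,0)\in\C^2$ and
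\begin{equation}\label{eq:sys}
\partial_z\partial_wU_j=\mu_jU_j,\qquad \sum_{j=1}^M\alpha_jU_j^2\ \text{ is a polynomial of degree less than } b_0 .
\end{equation}
The numbers $\mu_j=-\lambda_j/4$ are distinct and non-zero. Put
\[
f_j(z)=U_j(z,0),\qquad g_j(w)=U_j(0,w).
\]
Since $u_j$ is real,
\begin{equation}\label{eq:real}
f_j(z)=\overline{g_j(\bar z)}.
\end{equation}
Fix an open disc $B$ centred at $0$ on which all $g_j$ are holomorphic.

Let $I$ denote integration from $0$, and set $e^{cI}=\sum_{m\ge0}c^mI^m/m!$ for $c\in\C$. Because
\begin{equation}\label{eq:Ibound}
|I^mh(z)|\le\frac{|z|^m}{m!}\max_{[0,z]}|h|,
\end{equation}
the operator $e^{cI}$ acts on the holomorphic functions in any domain that is star-shaped about $0$. Its inverse is $e^{-cI}$.

\begin{lem}\label{lem:vekua}
Suppose that all $f_j$ extend holomorphically to a domain $\cD$ that is star-shaped about $0$. Then the $U_j$ extend holomorphically to $\cD\times B$, they satisfy \eqref{eq:sys} there, and
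\begin{equation}\label{eq:goursat}
U_j(z,w)=\sum_{l\ge0}\frac{(\mu_jw)^l}{l!}\,I^l\big(f_j-f_j(0)\big)(z)+\big(e^{\mu_jzI}g_j\big)(w).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:Ibound} the right-hand side converges locally uniformly in $\cD\times B$. It solves $\partial_z\partial_wU=\mu_jU$, and its traces on $w=0$ and $z=0$ are $f_j$ and $g_j$. The equation and these traces determine all Taylor coefficients at the origin. This proves \eqref{eq:goursat} near the origin, and the identity theorem gives the rest.
\end{proof}

For a finite set $S\subset\C\setminus\{0\}$ let
\[
\Sigma_S=\C\setminus\{\tau s:\ s\in S,\ \tau\ge1\}.
\]
We call a holomorphic germ at $0$ \emph{tame} if it extends holomorphically to some $\Sigma_S$. Tameness is preserved by adding an entire function and by applying $e^{cI}$. By \eqref{eq:real}, $f_j$ is tame if and only if $g_j$ is tame.

On the quotient space $\cV=\C[[w]]/\C[w]$ the operator $I$ is invertible, with inverse $d/dw$. Together with multiplication by $w$ it satisfies
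\begin{equation}\label{eq:comm}
Iw=wI-I^2 .
\end{equation}
Thus $\cV$ is a left module over the algebra $\cA$ generated by $w$, $I$, $I^{-1}$ subject to \eqref{eq:comm}. The substitution $I=y$, $w=y^2\,d/dy$ identifies $\cA$ with the ring of ordinary differential operators with coefficients in $\C[y,y^{-1}]$. The monomials $w^aI^n$, with $a\in\N_0$ and $n\in\Z$, form a basis of $\cA$.

We use the following standard facts \cite[Sections 1.2 and 2.1]{MR}. The ring $\cA$ has no zero divisors and is left and right Noetherian. It therefore has a two-sided division ring of fractions $\cK$, in which any finitely many elements can be written as $L_iQ^{-1}$ with $L_i\in\cA$ and a common $Q\in\cA\setminus\{0\}$. For a left $\cA$-module $\cM$, the kernel of $\cM\to\cK\otimes_\cA\cM$ consists of the \emph{torsion} elements, that is, those annihilated by some non-zero element of $\cA$.

\begin{lem}\label{lem:torsion}
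A convergent power series whose class in $\cV$ is a torsion element is tame.
\end{lem}

\begin{proof}
Let $Ph=0$ in $\cV$ with $P\in\cA\setminus\{0\}$. For large $n$, the element $I^{-n}P$ is a non-zero differential operator in $w$ with polynomial coefficients. So $h$ solves a linear differential equation with polynomial coefficients and polynomial right-hand side. Let $S$ be the set of non-zero roots of the leading coefficient. Then $h$ continues along every path in $\Sigma_S\setminus\{0\}$. The fundamental group of this set is generated by a small circle about $0$, along which $h$ is single-valued. Hence $h$ is holomorphic in $\Sigma_S$.
\end{proof}

The next lemma will allow us to solve the relation in \eqref{eq:sys} for one of its terms. The essential point is that $\kappa$ does not depend on $k$.

\begin{lem}\label{lem:extract}
Let $h_1,\dots,h_M\in\C[[w]]$, let $j$ be an index such that the class of $h_j$ in $\cV$ is not a torsion element, and let $l_0\in\N_0$. There is $\kappa\in\N_0$ such that the following holds for every sufficiently large integer $k$. There are finitely many rational functions $\rho_b(t)$, indexed by integers $b\ge k$ and having poles of order at most $\kappa$ at $t=0$, such that
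\begin{equation}\label{eq:extract}
\sum_b\rho_b(t)\,[w^b]\sum_{i=1}^M\alpha_i\sum_{l+m<k}\frac{\mu_i^{l+m}}{l!\,m!}\,\xi_{i,l}\,t^m\,w^lI^mh_i=\xi_{j,l_0}
\end{equation}
identically in the variables $t$ and $\xi_{i,l}$.
\end{lem}

\begin{proof}
\noindent{\bf Step 1}: Replace the series by operators.

Let $\cM\subset\cV$ be the $\cA$-module generated by the classes of $h_1,\dots,h_M$. The image of $h_j$ in the $\cK$-vector space $\cK\otimes_\cA\cM$ is non-zero, so some $\cK$-linear functional does not vanish on it. Write its values on the $h_i$ as $L_iQ^{-1}$, and multiply the functional by $Q$ on the right. We obtain a homomorphism of left $\cA$-modules
\[
\Lambda:\cM\to\cA,\qquad \Lambda(h_i)=L_i,\qquad L_j\ne0 .
\]

\noindent{\bf Step 2}: Compute a generating function.

Define a linear bijection $\sigma:\cA\to\C[w,y,y^{-1}]$ by $\sigma(w^aI^n)=w^ay^n$. Then $\sigma(wL)=w\sigma(L)$ and $\sigma(LI)=y\sigma(L)$. By \eqref{eq:comm}, the map $\operatorname{ad}L=IL-LI$ lowers the degree in $w$. Hence
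\[
P_i(t,w,y)=\sum_{p\ge0}\frac{(\mu_it)^p}{p!}\,\sigma(\operatorname{ad}^pL_i)
\]
belongs to $\C[t,w,y,y^{-1}]$, and $P_j\ne0$. From $I^mL=\sum_p\binom mp(\operatorname{ad}^pL)I^{m-p}$ we get
\begin{equation}\label{eq:gen}
\begin{split}
X&:=\sum_i\alpha_i\sum_{l,m\ge0}\frac{\mu_i^{l+m}}{l!\,m!}\,\xi_{i,l}\,t^m\,\sigma(w^lI^mL_i)\\
&\phantom{:}=\sum_i\alpha_i\Big(\sum_{l\ge0}\xi_{i,l}\frac{(\mu_iw)^l}{l!}\Big)P_i(t,w,y)\,e^{\mu_ity}.
\end{split}
\end{equation}
Every monomial $w^ay^n$ in $\sigma(w^lI^mL_i)$ has $a\ge l$ and $n\ge m-c$, where $c$ depends only on $L_1,\dots,L_M$. So the coefficient $X_{a,n}$ of $w^ay^n$ in $X$ involves only the terms with $l\le a$ and $m\le n+c$. It is a linear form in the $\xi_{i,l}$ with coefficients in $\C[t]$.

\noindent{\bf Step 3}: Solve for $\xi_{j,l_0}$.

Let $d$ be the lowest power of $w$ in $P_j$, and put $a_0=d+l_0$. Let the $\xi_{i,l}$, $l\le a_0$, take values in the field $\C(t)$, and suppose that $X_{a,n}=0$ for all $a\le a_0$ and $n\in\Z$. The elements $\mu_it$ of $\C(t)$ are distinct, so the formal series $e^{\mu_ity}$ in $y$ are linearly independent over $\C(t)[y,y^{-1}]$. By \eqref{eq:gen},
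\[
\Big(\sum_{l\le a_0}\xi_{j,l}\frac{(\mu_jw)^l}{l!}\Big)P_j\equiv0\pmod{w^{a_0+1}},
\]
and therefore $\xi_{j,0}=\dots=\xi_{j,l_0}=0$. Thus the linear form $\xi_{j,l_0}$ vanishes on the common kernel of the forms $X_{a,n}$, $a\le a_0$, in a finite-dimensional space over $\C(t)$. It follows that
\begin{equation}\label{eq:comb}
\xi_{j,l_0}=\sum_{(a,n)\in E}r_{a,n}(t)X_{a,n}
\end{equation}
for a finite set $E$ and some $r_{a,n}\in\C(t)$. Let $\kappa$ bound the orders of their poles at $0$.

\noindent{\bf Step 4}: Return to Taylor coefficients.

Let $k$ be so large that the $X_{a,n}$ with $(a,n)\in E$ involve only terms with $l+m<k$. Let $W_k\subset\C[[w]]$ be the finite-dimensional space spanned by the series $w^lI^mh_i$ with $l+m<k$. For $h\in W_k$, let $\ell_{a,n}(h)$ be the coefficient of $w^ay^n$ in $\sigma(\Lambda h)$. This functional vanishes on $W_k\cap\C[w]$.

Choose $b_1\ge k$ larger than the degrees of all polynomials in $W_k$. The common kernel in $W_k$ of the functionals $[w^b]$, $b\ge b_1$, is exactly $W_k\cap\C[w]$. So on $W_k$ each $\ell_{a,n}$ is a finite linear combination of these functionals, with constant coefficients. Finally, $X_{a,n}$ is the result of applying $\ell_{a,n}$ term by term to the inner double sum in \eqref{eq:extract}. Substituting in \eqref{eq:comb} gives \eqref{eq:extract}, where each $\rho_b$ is a linear combination of the $r_{a,n}$ with constant coefficients.
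\end{proof}

\section{Doubling estimates on characteristic lines}\label{sec:doubling}

Put $L=b_0+M-1$. For fixed $w$, the functions $y_{j,l}(z)=\mu_j^{-l}\partial_w^lU_j(z,w)$, with $1\le j\le M$ and $0\le l\le L$, satisfy
\begin{equation}\label{eq:ode}
\left\{
\begin{aligned}
&y_{j,l}'=y_{j,l-1},&&1\le l\le L,\\
&\sum_{j=1}^M\alpha_j\mu_j^b\sum_{l=0}^b\binom bl y_{j,l}\,y_{j,b-l}=0,&&b_0\le b\le L.
\end{aligned}\right.
\end{equation}
This follows from \eqref{eq:sys} by differentiating in $w$. For a holomorphic solution $y=(y_{j,l})\not\equiv0$ of \eqref{eq:ode}, define
\[
\|y\|_{a,r}=\max_{j,l}\ \max_{\oD(a,r)}\ r^{-l}|y_{j,l}|,\qquad
\beta(a,r)=\log\frac{\|y\|_{a,2r}}{\|y\|_{a,r}} .
\]
The system is invariant under $y_{j,l}(z)\mapsto c\,r^{-l}y_{j,l}(a+rz)$, and this map turns $\beta(a,r)$ into $\beta(0,1)$.

We recall three facts on subharmonic functions \cite[Theorems 3.2.12 and 3.2.13]{H}. Let $v_n$ be subharmonic in a domain of $\C$ and uniformly bounded above.
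\begin{itemize}
\item[(S1)] Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v\not\equiv-\infty$.
\item[(S2)] If $v_n\to v$ in $L^1_{\rm loc}$, then $\nabla v_n\to\nabla v$ in $L^1_{\rm loc}$.
\item[(S3)] In that case $\limsup_n\max_Kv_n\le\max_Kv$ for every compact set $K$.
\end{itemize}
We also use that two $W^{1,1}_{\rm loc}$ functions have the same gradient almost everywhere on the set where they agree \cite[Lemma 7.7]{GT}.

\begin{lem}\label{lem:accel}
There is $N_0>0$ with the following property. If $y\not\equiv0$ solves \eqref{eq:ode} near $\oD(a,4r)$ and $\beta(a,r)\ge N_0$, then $\beta(a,2r)\ge64\,\beta(a,r)$.
\end{lem}

\begin{proof}
Suppose not. After rescaling, there are solutions $y^n$ near $\oD(0,4)$ and numbers $N_n\to\infty$ with
\begin{equation}\label{eq:norms}
\|y^n\|_{0,1}=1,\qquad\|y^n\|_{0,2}=e^{N_n},\qquad\|y^n\|_{0,4}\le e^{65N_n}.
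\end{equation}

\noindent{\bf Step 1}: Pass to subharmonic limits.

The functions $v^n_{j,l}=N_n^{-1}\log|y^n_{j,l}|$ are uniformly bounded above in $|z|<4$. By (S1), along a subsequence each of them either converges in $L^1_{\rm loc}$ to a subharmonic function $v_{j,l}$, or tends locally uniformly to $v_{j,l}\equiv-\infty$. Put $v=\max_{j,l}v_{j,l}$. By \eqref{eq:norms} and (S3), we have $v\le0$ in $|z|<1$ and $\max_{\oD(0,2)}v\ge1$. So $v$ is a non-constant subharmonic function, and $\partial_zv\ne0$ on a set of positive measure.

By (S2), after passing to a further subsequence, we can fix a point $z$ with $\zeta:=2\partial_zv(z)\ne0$ at which the following holds for every pair $(j,l)$ with $v_{j,l}\not\equiv-\infty$:
\begin{gather}
v^n_{j,l}(z)\to v_{j,l}(z)>-\infty,\qquad
\frac{(y^n_{j,l})'(z)}{N_n\,y^n_{j,l}(z)}\to2\partial_zv_{j,l}(z),\label{eq:good1}\\
2\partial_zv_{j,l}(z)=\zeta\quad\text{whenever}\quad v_{j,l}(z)=v(z).\label{eq:good2}
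\end{gather}

\noindent{\bf Step 2}: Identify the dominant terms.

Cauchy's estimate gives $|y^n_{j,l-1}(z)|\le\epsilon^{-1}\max_{\oD(z,\epsilon)}|y^n_{j,l}|$. By (S3) and upper semicontinuity, $v_{j,l-1}(z)\le v_{j,l}(z)$. Hence the set
\[
J=\{j:\ v_{j,L}(z)=v(z)\}
\]
is not empty, and there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:minor}
|y^n_{j,l}(z)|\le e^{N_n(v(z)-\delta)}\qquad\text{for } j\notin J,\ 0\le l\le L .
\end{equation}
If $l\ge1$ and $v_{j,l}(z)=v(z)$, then \eqref{eq:good1} and \eqref{eq:good2} give $y^n_{j,l-1}(z)/(N_ny^n_{j,l}(z))\to\zeta\ne0$. In particular $v_{j,l-1}(z)=v(z)$. Descending from $l=L$, we find for $j\in J$ that
\begin{equation}\label{eq:major}
v_{j,0}(z)=v(z),\qquad y^n_{j,l}(z)=(N_n\zeta)^{-l}\,y^n_{j,0}(z)\,(1+o(1)),\quad 0\le l\le L.
\end{equation}

\noindent{\bf Step 3}: Separate the eigenvalues.

Insert \eqref{eq:minor} and \eqref{eq:major} into the $b$-th quadratic equation of \eqref{eq:ode}, and multiply by $(N_n\zeta/2)^b$. This gives
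\[
\sum_{j\in J}\big(\mu_j^b+o(1)\big)\,\alpha_j\,y^n_{j,0}(z)^2=O\big(N_n^L\,e^{2N_n(v(z)-\delta)}\big),\qquad b_0\le b<b_0+|J| .
\]
The matrix $(\mu_j^b)$ is invertible, because the $\mu_j$ are distinct and non-zero. Hence $v_{j,0}(z)\le v(z)-\delta$ for $j\in J$, which contradicts \eqref{eq:major}.
\end{proof}

\begin{prop}\label{prop:doubling}
There is a constant $C_0$ such that every solution of \eqref{eq:ode} that is holomorphic near $\oD(a,3r)$ satisfies
\[
\|y\|_{a,2r}\le C_0\|y\|_{a,r}.
\]
\end{prop}

\begin{proof}
Suppose that $y\not\equiv0$ and $N:=\beta(a,r)\ge\max(32N_0,\,38L\log2)$. We derive a contradiction.

Let $p\in\oD(a,2r)$ be a point at which $\|y\|_{a,2r}$ is attained, and put $\rho=r/8$. Divide the segment from $a$ to $p$ into equal parts by points $a=p_0,p_1,\dots,p_{16}=p$. Then $\oD(p_{i+1},\rho)\subset\oD(p_i,2\rho)$, and
\[
\|y\|_{a,2r}\le\|y\|_{p_{16},\rho},\qquad
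\|y\|_{p_{i+1},\rho}\le2^Le^{\beta(p_i,\rho)}\|y\|_{p_i,\rho},\qquad
\|y\|_{p_0,\rho}\le8^L\|y\|_{a,r}.
\]
So $N\le19L\log2+\sum_{i=0}^{15}\beta(p_i,\rho)$, and $\beta(p_i,\rho)\ge N/32$ for some $i$. Put $a_1=p_i$ and $r_1=r/4$. By Lemma \ref{lem:accel},
\[
\beta(a_1,r_1)\ge2N,\qquad \oD(a_1,3r_1)\subset\oD(a,3r).
\]
Repeating the argument, we obtain nested discs $\oD(a_n,3r_n)$ with $r_n=4^{-n}r$ and $\beta(a_n,r_n)\ge2^nN$.

Let $a_\infty$ be their common point. Some component of $y$ is bounded below in modulus by $c|z-a_\infty|^m$ near $a_\infty$, with $c>0$ and $m\in\N_0$. The disc $\oD(a_n,r_n)$ contains a point at distance at least $r_n$ from $a_\infty$. Thus $\|y\|_{a_n,r_n}\ge c\,r_n^m$ for large $n$, while $\|y\|_{a_n,2r_n}\le Cr_n^{-L}$. This gives $\beta(a_n,r_n)=O(n)$, a contradiction.
\end{proof}

We draw two consequences.

\begin{cor}\label{cor:growth}
Suppose that all $f_j$ are holomorphic in a bounded convex domain $\cD\ni0$, and let $z_0\in\partial\cD$. Then there are $C,N>0$ such that $|f_j(z)|\le C|z-z_0|^{-N}$ for all $j$ and all $z$ on the segment $[0,z_0)$.
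\end{cor}

\begin{proof}
By Lemma \ref{lem:vekua}, the functions $y_{j,l}=\mu_j^{-l}\partial_w^lU_j(\cdot,0)$ solve \eqref{eq:ode} in $\cD$, and $y_{j,0}=f_j$. Choose $r_0$ with $\oD(0,3r_0)\subset\cD$, and put
\[
\theta=1-r_0/|z_0|,\qquad a_n=(1-\theta^n)z_0,\qquad r_n=\theta^nr_0 .
\]
By convexity $\oD(a_n,3r_n)\subset\cD$. Since $|a_{n+1}-a_n|=r_n$, the discs $\oD(a_n,r_n)$ cover the segment, and $\oD(a_{n+1},r_{n+1})\subset\oD(a_n,2r_n)$. Proposition \ref{prop:doubling} yields
\[
\|y\|_{a_{n+1},r_{n+1}}\le(2/\theta)^LC_0\|y\|_{a_n,r_n}.
\]
These norms thus grow at most geometrically in $n$, while $|a_n-z_0|=\theta^n|z_0|$.
\end{proof}

\begin{cor}\label{cor:bidisc}
There is a constant $C_1$ with the following property. If $U=(U_j)\not\equiv0$ is holomorphic near $\oD(a,3R)\times\oD(0,3\rho)$ and satisfies \eqref{eq:sys}, then $R\rho\le C_1$.
\end{cor}

\begin{proof}
We may assume $R\rho\ge1$. Let $m(s,t)$ be the maximum of $\max_j|U_j|$ over $\oD(a,s)\times\oD(0,t)$, and let
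\[
m_*=\max\{m(2R,\rho),\,m(R,2\rho)\}>0 .
\]
Below, $C$ depends only on $b_0$ and the numbers $\alpha_j,\mu_j$. Apply Proposition \ref{prop:doubling} for each fixed $w\in\oD(0,\rho)$, and bound the derivatives $\partial_w^lU_j$, $l\ge1$, by Cauchy's estimate. This gives
\[
m(2R,\rho)\le C\,m(R,\rho)+C(R\rho)^{-1}m(R,2\rho).
\]
Since \eqref{eq:sys} is symmetric in $z$ and $w$, the same holds with $m(2R,\rho)$ and $m(R,2\rho)$ exchanged. Hence
\begin{equation}\label{eq:mstar}
m_*\le C\,m(R,\rho)+C(R\rho)^{-1}m_* .
\end{equation}
The Taylor coefficients $c_{pq}$ of $U_j$ at $(a,0)$ satisfy $|c_{pq}|R^p\rho^q\le2^{-\max(p,q)}m_*$. Using $U_j=\mu_j^{-1}\partial_z\partial_wU_j$ we get
\[
m(R,\rho)\le\frac{C\,m_*}{R\rho}\sum_{p,q\ge1}pq\,2^{-\max(p,q)} .
\]
The series converges, so \eqref{eq:mstar} gives $m_*\le C(R\rho)^{-1}m_*$.
\end{proof}

\section{Removability of singular lines}\label{sec:remov}

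Fix a finite set $S\subset\C\setminus\{0\}$ such that all those $f_j$ which are tame are holomorphic in $\Sigma_S$. Let $\mathcal J$ be the set of indices $j$ for which $f_j$ is not tame.

\begin{prop}\label{prop:remov}
Suppose that all $f_j$ are holomorphic in a bounded convex domain $\cD$ with $0\in\cD$ and $\overline\cD\subset\Sigma_S$. Then all $f_j$ extend holomorphically to a neighbourhood of $\overline\cD$.
\end{prop}

\begin{proof}
It suffices to extend the $f_j$, $j\in\mathcal J$, to an open disc about each point $z_0\in\partial\cD$. Indeed, if two such discs meet, their intersection is connected and, by convexity, meets $\cD$. So the extensions are compatible.

Fix $z_0$ and write $t=z-z_0$. We regard functions of $z$ as functions of $t$, and all estimates refer to $t\to0$ along the segment $[0,z_0)$. By Corollary \ref{cor:growth} there is an integer $n\ge1$ such that
\begin{equation}\label{eq:n}
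f_i=O(|t|^{1/2-n}),\qquad i=1,\dots,M .
\end{equation}
Steps 1--3 apply to any $n\ge1$ for which \eqref{eq:n} holds.

\medskip
\noindent{\bf Step 1}: Split off the trace on the line $z=z_0$.

For all $l\in\N_0$ let $y_{i,l}=\mu_i^{-l}\partial_w^lU_i(\cdot,0)$, so that $y_{i,0}=f_i$ and $y_{i,l}'=y_{i,l-1}$. Integrating \eqref{eq:n}, we see that $y_{i,l}=O(|t|^{l+1/2-n})$ for $l<n$, and that $y_{i,l}$ has a finite limit $\gamma_{i,l}$ at $t=0$ for $l\ge n$. Define formal power series in $w$ by
\[
h_i=\sum_{l\ge n}\gamma_{i,l}\frac{(\mu_iw)^l}{l!},\qquad G_i=e^{\mu_itI}h_i,\qquad F_i=U_i-G_i .
\]
The coefficients of $G_i$ are polynomials in $t$. Explicitly,
\[
F_i=\sum_{l\ge0}\phi_{i,l}(t)\frac{(\mu_iw)^l}{l!},\qquad
\phi_{i,l}=y_{i,l}-\sum_{m=0}^{l-n}\gamma_{i,l-m}\frac{t^m}{m!},
\]
where the last sum is empty for $l<n$. We have $\phi_{i,0}=f_i$ and $\phi_{i,l}'=\phi_{i,l-1}$, and $\phi_{i,l}\to0$ as $t\to0$ when $l\ge n$. Therefore
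\begin{equation}\label{eq:phi}
\phi_{i,l}=O(|t|^{l+1/2-n})\qquad\text{for every } l\in\N_0 .
\end{equation}

\noindent{\bf Step 2}: Show that $h_j$ is not a torsion element of $\cV$ for $j\in\mathcal J$.

For $l\ge n$, dominated convergence shows that $I^l(f_j-f_j(0))(z)$ tends, as $z\to z_0$ along the segment, to
\[
\frac1{(l-1)!}\int_0^{z_0}(z_0-s)^{l-1}\big(f_j(s)-f_j(0)\big)\,ds .
\]
By \eqref{eq:n}, the modulus of this number is at most $C^l/(l-1)!$. Comparing coefficients in \eqref{eq:goursat}, we conclude that $h_j-e^{\mu_jz_0I}g_j$ is an entire function of $w$. In particular $h_j$ converges. If it were a torsion element, it would be tame by Lemma \ref{lem:torsion}. Then $e^{\mu_jz_0I}g_j$, $g_j$ and $f_j$ would be tame in turn, contrary to $j\in\mathcal J$.

\medskip
\noindent{\bf Step 3}: Solve the relation for $\phi_{j,l_0}$.

Let $j\in\mathcal J$ and $l_0\in\N_0$. Take $\kappa$ from Lemma \ref{lem:extract}, and let $k\ge b_0$ be large. For $b\ge k$, \eqref{eq:sys} gives
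\begin{equation}\label{eq:FG}
[w^b]\sum_i\alpha_iF_iG_i=-\frac12[w^b]\sum_i\alpha_iG_i^2-\frac12[w^b]\sum_i\alpha_iF_i^2 .
\end{equation}
Here
\[
F_iG_i=\sum_{l,m\ge0}\frac{\mu_i^{l+m}}{l!\,m!}\,\phi_{i,l}\,t^m\,w^lI^mh_i,
\]
and only the terms with $l+m\le b$ contribute to $[w^b]$. Multiply \eqref{eq:FG} by $\rho_b(t)$ and sum over $b$. By \eqref{eq:extract}, the terms with $l+m<k$ on the left add up to $\phi_{j,l_0}$. For small $t$ on the segment we obtain the exact identity
\begin{equation}\label{eq:solved}
\phi_{j,l_0}=R(t)+\sum_i\sum_{l+m\ge k}c_{i,l,m}(t)\,t^m\phi_{i,l}+\sum_i\sum_{l+m\ge k}c'_{i,l,m}(t)\,\phi_{i,l}\,\phi_{i,m}.
\end{equation}
The sums are finite, and $R$, $c_{i,l,m}$, $c'_{i,l,m}$ are rational functions with poles of order at most $\kappa$ at $0$.

\medskip
\noindent{\bf Step 4}: Show that $f_j$ is bounded on the segment.

By \eqref{eq:phi}, both sums in \eqref{eq:solved} are $O(|t|^{k-\kappa-2n})$. Since $\kappa$ does not depend on $k$, we may take $k\ge\kappa+2n$. Thus, for $j\in\mathcal J$,
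\begin{equation}\label{eq:rat}
\text{each }\phi_{j,l}\text{ is a rational function of $t$ plus a term }O(1).
\end{equation}
Suppose that $f_j=\phi_{j,0}$ is unbounded. Then $\phi_{j,0}=c\,t^{-p}(1+o(1))$ with $c\ne0$ and an integer $p\ge1$. Integrating $p$ times gives $\phi_{j,p}=c'\log|t|\,(1+o(1))$ with $c'\ne0$. This contradicts \eqref{eq:rat}.

\medskip
\noindent{\bf Step 5}: Show that $f_j$ is holomorphic at $z_0$.

The tame $f_i$ are holomorphic at $z_0$, so now all $f_i$ are bounded on the segment. We may therefore repeat Steps 1--3 with $n=1$. Then $\phi_{i,l}=t^lA_lf_i$, where $A_0$ is the identity and
\[
(A_lf)(t)=\frac1{(l-1)!}\int_0^1(1-s)^{l-1}f(st)\,ds,\qquad l\ge1 .
\]
For each $j\in\mathcal J$ use \eqref{eq:solved} with $l_0=0$ and $k>\kappa$. It takes the form
\begin{equation}\label{eq:fix}
f_j(t)=R_j(t)+t\,Q_j\big(t,(A_lf_i(t))_{i,l}\big),\qquad j\in\mathcal J.
\end{equation}
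Here $Q_j$ is a polynomial in finitely many of the $A_lf_i$, with coefficients holomorphic near $t=0$. The rational function $R_j$ is bounded on the segment near $0$, by \eqref{eq:fix} itself, so it is holomorphic at $0$.

We regard \eqref{eq:fix} as a fixed point equation for $(f_j)_{j\in\mathcal J}$, in which the tame $f_i$ are given holomorphic functions. Choose $H$ larger than $1+\max_j|R_j(0)|$ and larger than the bounds of the $f_j$ on the segment. The operators $A_l$ do not increase the supremum norm on a disc about $0$ or on a segment ending at $0$. Because of the factor $t$, for small $\epsilon$ the right-hand side of \eqref{eq:fix} is a contraction of the closed ball of radius $H$, in each of the following two spaces:
\begin{itemize}
\item[(a)] the bounded holomorphic $\C^{\mathcal J}$-valued functions in $|t|<\epsilon$;
\item[(b)] the bounded continuous $\C^{\mathcal J}$-valued functions on the part $0<|t|<\epsilon$ of the segment.
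\end{itemize}
The fixed point in (a) restricts to a fixed point in (b). By uniqueness, this restriction is $(f_j)_{j\in\mathcal J}$. By the identity theorem, the fixed point in (a) agrees with $(f_j)_{j\in\mathcal J}$ on the convex set $\cD\cap\{|t|<\epsilon\}$. It is the required extension.
\end{proof}

\section{Linear independence of the squares}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that the theorem is false, and keep the notation of Sections \ref{sec:pre}--\ref{sec:remov}.

\noindent{\bf Step 1}: Continue the solutions to a sector.

Since $S$ is finite, there is a closed convex sector with vertex $0$ and positive opening that contains no point of $S$. It has positive distance from $\C\setminus\Sigma_S$. Let $W$ be its open $\epsilon$-neighbourhood, with $\epsilon$ so small that $\overline W\subset\Sigma_S$. Then $W$ is convex, contains $0$, and contains discs of arbitrarily large radius.

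Put $W_\tau=W\cap\{|z|<\tau\}$, and let $\tau_*>0$ be the supremum of those $\tau$ for which all $f_j$ extend holomorphically to $W_\tau$. Suppose that $\tau_*<\infty$. By Proposition \ref{prop:remov} with $\cD=W_{\tau_*}$, the $f_j$ extend to a neighbourhood of $\overline{W_{\tau_*}}=\overline W\cap\oD(0,\tau_*)$. By compactness this neighbourhood contains $W_\tau$ for some $\tau>\tau_*$, a contradiction. So all $f_j$ are holomorphic in $W$.

\noindent{\bf Step 2}: Apply the bound on bidiscs.

By Lemma \ref{lem:vekua}, $U\not\equiv0$ is holomorphic in $W\times B$ and satisfies \eqref{eq:sys} there. This set contains bidiscs $\oD(a,3R)\times\oD(0,3\rho)$ with $\rho>0$ fixed and $R$ arbitrarily large. This contradicts Corollary \ref{cor:bidisc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
Eigenfunctions are smooth solutions of the Helmholtz equation in $\Omega$. If all the eigenvalues are non-zero, Theorem \ref{thm:local} applies directly. Otherwise exactly one of the $\varphi_j$ is a Neumann eigenfunction with eigenvalue $0$, hence a non-zero constant. A linear relation then says that a combination of the remaining squares is constant on a set of positive measure. By Theorem \ref{thm:local} their coefficients vanish, and then so does the coefficient of the constant.
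\end{proof}

\section{Product domains, localized potentials and observation sets}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
The eigenvalues of $\Omega$ are the sums of eigenvalues of its factors. Since the spectrum of $\Omega$ is simple, so is that of each factor, and each eigenfunction of $\Omega$ is a tensor product of eigenfunctions of the factors. The squared eigenfunctions are linearly independent on each planar factor by Theorem \ref{thm:eig}. They are also linearly independent on each interval, since $2\sin^2ks=1-\cos2ks$. Tensor products of linearly independent families are linearly independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:assign}]
Let $\varphi_j$ be a normalized real eigenfunction for $\lambda_{k_j}$. By Theorem \ref{thm:local}, the functions $1,\varphi_1^2,\dots,\varphi_M^2$ are linearly independent in $L^1(\omega)$. So there are real functions $q_i\in L^\infty(\omega)$, which we extend by zero, with
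\[
\int q_i\,dx=0,\qquad\int q_i\varphi_j^2\,dx=\delta_{ij}.
\]
By the perturbation theory of simple eigenvalues \cite[Chapter VII]{K}, the $k_j$-th Dirichlet eigenvalue of $-\Delta+\sum_is_iq_i$ is a smooth function of $s$ near $0\in\R^M$, and its partial derivative in $s_i$ at $0$ is $\int q_i\varphi_j^2\,dx$. The Jacobian matrix of these $M$ eigenvalues at $s=0$ is thus the identity. The assertion follows from the inverse function theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:obs}]
The admissible functions $a$ form a convex, weak-$*$ compact subset of $L^\infty(\Omega)$. Hence the vectors $(\int a\varphi_j^2)_j$ form a compact convex subset of $\R^M$, and a maximizer exists. By the minimax theorem there are $\beta_j\ge0$ with $\sum_j\beta_j=1$ such that
\[
\max_a\min_j\int_\Omega a\,\varphi_j^2\,dx=\max_a\int_\Omega a\,\Phi\,dx,\qquad\Phi=\sum_j\beta_j\varphi_j^2 .
\]
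Every maximizer of the left-hand side also maximizes the right-hand side.

By Theorem \ref{thm:local}, all level sets of $\Phi$ have measure zero. So there is $c$ such that the open set $E=\{\Phi>c\}$ has measure $V$. For each admissible $a$,
\[
\int_\Omega(\chi_E-a)\,\Phi\,dx=\int_\Omega(\chi_E-a)(\Phi-c)\,dx=\int_\Omega|\chi_E-a|\,|\Phi-c|\,dx .
\]
This is positive unless $a=\chi_E$ almost everywhere. Thus $\chi_E$ is the only maximizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} T. Bergkvist and H. Rullg{\aa}rd, On polynomial eigenfunctions for a class of differential operators, \emph{Math. Res. Lett.} 9 (2002), 153--171.

\bibitem{FHL} O. F\"urst, E.-M. Hekkelman and M. Leimbach, Generic properties of the Laplace spectrum and eigenfunctions, arXiv:2610.40859.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

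\bibitem{HH} P. H\'ebrard and A. Henrot, A spillover phenomenon in the optimal location of actuators, \emph{SIAM J. Control Optim.} 44 (2005), 349--366.

\bibitem{H} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MW} T. J. Mahar and B. E. Willner, Sturm--Liouville eigenvalue problems in which the squares of the eigenfunctions are linearly dependent, \emph{Comm. Pure Appl. Math.} 33 (1980), 567--578.

\bibitem{MS} P. Mason and M. Sigalotti, Generic controllability properties for the bilinear Schr\"odinger equation, \emph{Comm. Partial Differential Equations} 35 (2010), 685--706.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., American Mathematical Society, 2001.

\bibitem{PS} Y. Privat and M. Sigalotti, The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent, \emph{ESAIM Control Optim. Calc. Var.} 16 (2010), 794--805; arXiv:0809.2889.

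\bibitem{PTZ} Y. Privat, E. Tr\'elat and E. Zuazua, Optimal observability of the multi-dimensional wave and Schr\"odinger equations in quantum ergodic domains, \emph{J. Eur. Math. Soc.} 18 (2016), 1043--1111.

\bibitem{V} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\end{thebibliography}

\end{document}
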